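\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ind}{\operatorname{neg}}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}

\begin{document}
\title{Edge effects in bordered and spiked Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real or complex Wigner matrix is bordered by a fixed number $r$ of rows and columns, or has a matrix of rank $r$ added to it. We find the joint law of the largest eigenvalues on the soft edge scale, with an error tending to zero uniformly over all such perturbations. The entries $\xi$ need only satisfy $s^4\Pr(|\xi|>s)\to0$. This condition is thereby shown to be necessary and sufficient for the critical laws of Baik, Ben Arous and P\'ech\'e and of Bloemendal and Vir\'ag. For borders with an adjustable mean and variance we list all the soft edge limits. The critical law holds along the entire line of eigenvalue separation, until the variance parameter falls to order $N^{-1/3}$. There a different, two parameter family takes over. For the bordered GUE we compute its correlation kernel for every $r$.
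\end{abstract}
\maketitle

\section{Introduction}
A random matrix is useful as a model Hamiltonian to the extent that its spectral statistics do not depend on the distribution chosen for its elements. The standard setting for this question is that of Wigner matrices. These are $N\times N$ Hermitian matrices $W=N^{-1/2}[x_{ij}]$ over $\F=\mathbb R$ ($\beta=1$) or $\F=\mathbb C$ ($\beta=2$), with the $x_{ij}$, $i\le j$, independent. Above the diagonal they are copies of a fixed variable $\xi$ with $\E\xi=0$, $\E|\xi|^2=1$, and $\E\xi^2=0$ if $\beta=2$. On the diagonal they are copies of a fixed real variable with mean zero and finite variance. The Gaussian orthogonal and unitary ensembles (GOE and GUE) are special cases. To leading order the spectrum fills $[-2,2]$, and we measure the $j$th largest eigenvalue of a matrix on the soft edge scale
$$\hat\lambda_j=N^{2/3}(\lambda_j-2).$$
Lee and Yin \cite{LY} proved that the $\hat\lambda_j(W)$ have the same limit as in the Gaussian case if and only if
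\begin{equation}\label{T}
\lim_{s\to\infty}s^4\Pr(|\xi|>s)=0 .
\end{equation}

Adding a rank one matrix with eigenvalue $\theta$ causes the largest eigenvalue to separate from the others once $\theta>1$ \cite{KTJ}. The transition occupies the window $\theta=1-wN^{-1/3}$. The laws in this window were found for complex Wishart matrices by Baik, Ben Arous and P\'ech\'e \cite{BBP}, and for the GUE in \cite{Pe,DF}. Bloemendal and Vir\'ag \cite{BV1,BV2} obtained them for all three Gaussian ensembles and any fixed rank. More recently Bykhovskaya, Gorin and Sodin \cite{BGS} described the rank one law through a scaling limit of the resolvent, which they call the Airy--Green function, and predicted that it governs a much wider class of models. Their description has been extended to higher rank, for Gaussian matrices, in \cite{BWZ,LS}.

Separation can also be produced by bordering, that is, by forming
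\begin{equation}\label{H}
H=\begin{bmatrix}C&B^\dagger\\ B&W\end{bmatrix}
\end{equation}
with $C$ Hermitian of size $r\times r$. Bassler, Forrester and Frankel \cite{BFF} studied the choice
\begin{equation}\label{CB}
C=cI+\sigma N^{-1/2}\Xi,\qquad B=\sigma N^{-1/2}V,
\end{equation}
with $W$ from the GUE, $V$ a matrix of standard complex Gaussians, and $\Xi$ having probability density function (PDF) proportional to $e^{-\Tr\Xi^2/2}$. We call this the bordered GUE (the matrices of \cite{BFF} are $\sqrt{N/2}\,H$). Separation sets in on the line $c+\sigma^2=2$. For $r=1$ they found the critical kernel of \cite{BBP} near the points of this line with $0\le c<2$. They left open the part $c<0$, the case $r>1$ and the real case, and they excluded the end point $c=2$, $\sigma=0$.

For non-Gaussian entries, additive perturbations outside the critical window are treated in \cite{KY13}. Inside the window, universality has been obtained by the method of moments, beginning with F\'eral and P\'ech\'e \cite{FP}. The closest result to ours that we know of is that of Liu and Zou \cite{LZ}. It allows general directions for the perturbation, and also variance profiles, which we do not consider. It requires symmetrically distributed entries with $\E|\xi|^{2k}\le\vartheta^{k-1}(2k-1)!!$, $\vartheta\ll N^{1/3}$, and has applications to some heavy tailed laws. Operator limits of Wigner matrices at the edge, together with their spectral weights, are studied in \cite{Kw}.

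Our main result, Proposition \ref{main}, gives the joint law of the $\hat\lambda_j$ for (\ref{H}), and for additive perturbations, under (\ref{T}) alone. It holds for $\beta=1,2$ and every fixed $r$, uniformly in the size and direction of the perturbation. Condition (\ref{T}) is also necessary. For (\ref{CB}) the limit is decided by the two numbers
\begin{equation}\label{tb}
\tau_N=N^{1/3}\sigma^2,\qquad b_N=N^{2/3}(c+\sigma^2-2).
\end{equation}
If $\tau_N\to\infty$ and $-b_N/\tau_N\to w$, it is the rank $r$ critical law with parameter $w$. This settles the three cases left open in \cite{BFF}. If $\tau_N$ and $b_N$ have finite limits, so that the end point is approached, the limit belongs to a different family. For the bordered GUE we prove locally uniform convergence of the correlation functions in both regimes, and compute the kernel of the second family.

Section 2 gives the correlation kernel of the bordered GUE for finite $N$ and general $r$. In Section 3, which can be read independently, we show that the resolvent of $W$ has a universal soft edge limit in any $r$ directions. The consequences for the eigenvalues are drawn in Section 4.

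\section{Joint eigenvalue PDF and correlations for general $r$}
In this section $H$ is the bordered GUE with $N>r$, and we work with the eigenvalues of $\sqrt N H$. Put
$$\mu=c\sqrt N,\qquad \varphi(x)=(2\pi)^{-1/2}e^{-x^2/2},\qquad \omega(x)=e^{-(x-\mu)^2/2\sigma^2}.$$
Let $p_n$ be the Hermite polynomials orthonormal for $\varphi$, so that $xp_n=\sqrt{n+1}\,p_{n+1}+\sqrt n\,p_{n-1}$ and $p_n'=\sqrt n\,p_{n-1}$. Write $K^{\rm GUE}_M(x,y)=\varphi(y)\sum_{n<M}p_n(x)p_n(y)$. We will use the mutually adjoint operators
$$\mathcal D=\sigma^2\frac d{dx}+x-\mu,\qquad \tilde{\mathcal D}=-\sigma^2\frac d{dx}+x-\mu .$$
Note that $\mathcal Df=\sigma^2\omega\,(f/\omega)'$, and that $\tilde{\mathcal D}p_n=(\mathcal Jp)_n$, where $\mathcal J$ acts on sequences by
\begin{equation}\label{J}
(\mathcal Jf)_n=\sqrt{n+1}\,f_{n+1}-\mu f_n+(1-\sigma^2)\sqrt n\,f_{n-1}.
\end{equation}
The following is a restatement of \cite[Proposition 3]{BFF}; see also \cite{Ku}.

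\begin{lemma}\label{pdf}
The eigenvalue PDF of $\sqrt NH$ is proportional to $\Delta(\lambda)\det[f_k(\lambda_j)]_{j,k=1}^{N+r}$, where $\Delta$ is the Vandermonde product and $\{f_k\}$ is a basis of
$$\mathcal E=\{f:\ \mathcal D^rf\in{\rm span}\,(\varphi p_0,\dots,\varphi p_{N-1})\}.$$
\end{lemma}

\begin{proof}
For $r=0$ this is the GUE. When one row and column are added to a matrix with eigenvalues $\lambda'$, the new eigenvalues interlace with $\lambda'$. Their PDF is
$$\frac{\Delta(\lambda)\prod_j\omega(\lambda_j)}{\Delta(\lambda')\prod_j\omega(\lambda'_j)}$$
times a constant independent of $\lambda'$ \cite{FR,BFF}. The integral of $\det[f_k(\lambda'_j)/\omega(\lambda_j')]$ over the interlaced region is, up to sign, the determinant with columns $1$ and $\int_0^{\lambda_j}f_k/\omega$. Each step therefore replaces the span of the $f_k$ by its preimage under $\mathcal D$.
\end{proof}

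A direct computation of the kernel calls for the inverse of a $2r\times2r$ matrix, and this is where the analysis of \cite{BFF} stops. The next result characterizes the kernel without that inverse.

\begin{prop}\label{finite}
The eigenvalues of $\sqrt NH$ are determinantal, with an entire kernel of the form
\begin{equation}\label{Ka}
K(x,y)=K^{\rm GUE}_{N-r}(x,y)+\sum_{n=N-r}^{N+r-1}p_n(x)Q_n(y)
\end{equation}
which satisfies
\begin{equation}\label{Kb}
\mathcal D_y^{\,r}K(x,y)=\tilde{\mathcal D}_x^{\,r}K^{\rm GUE}_N(x,y).
\end{equation}
The expansion coefficients $k_n=\int K(x,y)p_n(y)\,dy$ obey
\begin{equation}\label{Kc}
k_n=p_n(x)\quad(n<N+r),\qquad (\mathcal J^rk)_n=0\quad(n\ge N).
\end{equation}
For $\sigma<1$ we have $K(x,y)=\varphi(y)\sum_{n\ge0}k_np_n(y)$ in $L^2(dy/\varphi)$.
\end{prop}

\begin{proof}
A member of $\mathcal E$ is $\omega$ times an $r$-fold integral of a polynomial multiple of $\varphi/\omega$. So it is entire, and on the real line it and its derivatives are bounded by $e^{O(1+|y|)}\max(\varphi,\omega)$. This gives the last assertion and justifies the integrations by parts below.

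By the theory of biorthogonal ensembles \cite{Bo}, the kernel is $\sum_{n<N+r}p_n(x)Q_n(y)$, where $Q_n$ is the unique member of $\mathcal E$ with $\int p_lQ_n=\delta_{ln}$ for $l<N+r$. For $n<N-r$ we have $\varphi p_n\in\mathcal E$, so $Q_n=\varphi p_n$. This proves (\ref{Ka}) and the first part of (\ref{Kc}). Next,
$$\int p_n(y)\,\mathcal D_y^{\,r}K(x,y)\,dy=\int K(x,y)\,\tilde{\mathcal D}^rp_n(y)\,dy=(\mathcal J^rk)_n .$$
For $n\ge N$ the left side vanishes, because $K(x,\cdot)\in\mathcal E$. For $n<N$ the polynomial $\tilde{\mathcal D}^rp_n$ has degree less than $N+r$, so the middle expression equals $\tilde{\mathcal D}^rp_n(x)$. These two facts give the rest of (\ref{Kc}), and (\ref{Kb}).
\end{proof}

\section{The resolvent at the soft edge}
Now let $W$ be a Wigner matrix. Write $G(z)=(z-W)^{-1}$, $G_{uv}=u^\dagger Gv$ and $m(z)=(z-\sqrt{z^2-4})/2$, so that $|m|\le1$. An index $i$ in place of a vector stands for $e_i$. Let $U=U_N$ be a deterministic $N\times r$ matrix over $\F$ with $U^\dagger U=I$. With $z=z(\zeta)=2+N^{-2/3}\zeta$, set
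$$g_N(\zeta)=N^{1/3}\big(N^{-1}\Tr G(z)-1\big),\qquad \mathcal G_N(\zeta)=N^{1/3}\big(U^\dagger G(z)U-I\big),\qquad a_j^N=\hat\lambda_j(W).$$
We write $\lesssim$ for inequality up to a constant. The notation $X\prec Y$ means that for all $\delta,D>0$ we have $\Pr(X>N^\delta Y)\le N^{-D}$ for large $N$, uniformly in any parameters. Three known results will be used.

\begin{itemize}
\item[(A)] \cite[Theorem 1.2]{LY} Under (\ref{T}), any finite number of the $a_j^N$ converge jointly in law to the points $a_j$ of the Airy$_\beta$ process. These satisfy $a_1>a_2>\cdots\to-\infty$ \cite{RRV}. If (\ref{T}) fails, then $\limsup\Pr(\lambda_1(W)\ge3)>0$.
\item[(B)] \cite[Theorem 1.1 and Remark 1.3]{BMP} For the GOE and GUE, $\E|N^{-1}\Tr G-m|^2\lesssim(N\eta)^{-2}$ at $z=2+i\eta$, for all $\eta>0$ below a fixed constant.
\item[(C)] \cite[Theorem 2.12]{BEKYY} Let the entries be independent up to symmetry and centred, with the second moments of the GOE or GUE, and let each moment of $\sqrt NW_{ij}$ be uniformly bounded. Fix $\zeta$ with $\im\zeta>0$. For deterministic unit vectors $u,v$, and for $\re z=\re z(\zeta)$ and $\im z(\zeta)\le\eta=\im z\le1$,
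$$|G_{uv}-m\,u^\dagger v|\prec\sqrt{\frac{|\im m|}{N\eta}}+\frac1{N\eta}\lesssim N^{-1/3}.$$
(For $\beta=1$ the normalization in \cite{BEKYY} differs by a harmless factor $(1+1/N)^{-1/2}$.)
\end{itemize}
We also use the Ward identity $\|Gv\|^2=\|G^\dagger v\|^2=|\im G_{vv}|/\eta$. In the setting of (C) it gives $\|Gv\|\prec N^{1/6}$ at $z=z(\zeta)$.

\subsection{The Gaussian case}
Let $\gamma_1,\gamma_2,\dots$ be independent standard Gaussian vectors in $\F^r$, with $\E\gamma_j\gamma_j^\dagger=I$, independent of the $a_j$. Define
\begin{equation}\label{AG}
g(\zeta)=\lim_{y\to\infty}\Big[\sum_j\Big(\frac1{\zeta-a_j}-\frac1{iy-a_j}\Big)-\sqrt{iy}\,\Big],\qquad
\mathcal G(\zeta)=g(\zeta)I+\sum_j\frac{\gamma_j\gamma_j^\dagger-I}{\zeta-a_j},
\end{equation}
with the limit taken in probability. This is a matrix form of the Airy--Green function. The scalar case of the next result is in \cite{BGS,BWZ}, and (B) is used for a similar purpose in \cite{LS}.

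\begin{prop}\label{gauss}
The functions $g$ and $\mathcal G$ are well defined and meromorphic, with poles at the $a_j$. On the real line $\mathcal G$ is Hermitian, and
\begin{equation}\label{diff}
\mathcal G(\zeta)-\mathcal G(\zeta')=(\zeta'-\zeta)\sum_j\frac{\gamma_j\gamma_j^\dagger}{(\zeta-a_j)(\zeta'-a_j)} .
\end{equation}
For the GOE and GUE, $(g_N,\mathcal G_N)\to(g,\mathcal G)$ in law, jointly at any finite set of non-real points.
\end{prop}

\begin{proof}
We have $g_N(\zeta)=\sum_j(\zeta-a_j^N)^{-1}-N^{1/3}$ and $N^{1/3}(m(z(\zeta))-1)\to-\sqrt\zeta$. For $y\ge1$, (B) gives
\begin{equation}\label{tight}
\limsup_N\E|g_N(iy)+\sqrt{iy}|^2\lesssim y^{-2},\qquad \limsup_N\E\sum_j\frac1{y^2+(a_j^N)^2}\lesssim y^{-1/2},
\end{equation}
the second bound following from the first on taking imaginary parts. By the second bound and (A), $\sum_j(1+a_j^2)^{-1}<\infty$ almost surely. Likewise $\sum_{j>k}(1+(a_j^N)^2)^{-1}\to0$ in probability as $N\to\infty$ and then $k\to\infty$.

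Hence the first series in (\ref{AG}) and the series in (\ref{diff}) converge absolutely. The second series in (\ref{AG}) converges at $\zeta=i$, since given the $a_j$ its terms are independent and centred with summable variances. By taking differences it converges at every $\zeta\notin\{a_j\}$. Truncating at $j=k$, we see also that the two series in (\ref{AG}) are the joint limits in law of the same sums formed with the $a_j^N$.

Denote the bracket in (\ref{AG}) by $g^{(y)}(\zeta)$. Its finite $N$ version is $g_N(\zeta)-(g_N(iy)+\sqrt{iy})$. By (\ref{tight}) and Fatou's lemma, $g^{(y)}-g^{(y')}$, which does not depend on $\zeta$, is $O(1/y+1/y')$ in $L^2$. So $g$ exists, and it is the limit in law of $g_N$, jointly with the second series. The relation $g(\bar\zeta)=\overline{g(\zeta)}$ passes to the limit, and (\ref{diff}) follows from (\ref{AG}).

Finally, the eigenvectors are Haar distributed and independent of the eigenvalues. Thus $\mathcal G_N$ may be realized as
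$$T\Big(g_N(\zeta)I+\sum_{j\le N}\frac{\gamma_j\gamma_j^\dagger-I}{\zeta-a_j^N}\Big)T+N^{1/3}(T^2-I),\qquad T=\Big(\frac1N\sum_{j\le N}\gamma_j\gamma_j^\dagger\Big)^{-1/2}.$$
Since $T=I+O(N^{-1/2})$ in probability, the result follows.
\end{proof}

\subsection{Truncation and interpolation}
Assume (\ref{T}). We extend Proposition \ref{gauss} by Green function comparison \cite{EYY}. The truncation below follows \cite{LY}. The interpolation, and the induction on $\im z$ in Lemma \ref{apriori}, are adapted from \cite{KY17}.

Put $\epsilon=1/100$ and $q=N^{-\epsilon}$. Let $\nu^1_{ij}$ be the law of $W_{ij}$ conditioned on $|W_{ij}|\le q$. The mean of an integrable random vector lies in the convex hull of its range. So there is a variable $\xi_0$, taking finitely many values in $\F$, whose real and imaginary parts have the same joint moments as those of $\xi$ up to order three. Let $\nu^0_{ij}$ be the law of $N^{-1/2}\xi_0$ for $i<j$, and of a random sign times $\sqrt{2/(\beta N)}$ for $i=j$.

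Integrating the tail bound (\ref{T}) shows, for $i<j$ and any monomial $\pi$ of degree at most three in $\re h,\im h$, that
\begin{equation}\label{mom}
\Big|\int\pi\,d(\nu^1_{ij}-\nu^0_{ij})\Big|\lesssim N^{-2+3\epsilon},\qquad \int|h|^4\,d(\nu^1_{ij}+\nu^0_{ij})\lesssim N^{-2}\log N .
\end{equation}
On the diagonal, finiteness of the variance gives
\begin{equation}\label{momd}
\Big|\int h\,d(\nu^1_{ii}-\nu^0_{ii})\Big|\lesssim N^{-1+\epsilon},\qquad \int h^2\,d(\nu^1_{ii}+\nu^0_{ii})\lesssim N^{-1}.
\end{equation}
For $0\le t\le1$ let $W^t$ have independent entries with laws $t\nu^1_{ij}+(1-t)\nu^0_{ij}$, $i\le j$. For a function $\Phi$ of the matrix, let $\Phi_{ij}(h)$ be its value at $W^t$ after the $(i,j)$ and $(j,i)$ entries are replaced by $h$ and $\bar h$. Then
\begin{equation}\label{dt}
\frac d{dt}\E\,\Phi(W^t)=\sum_{i\le j}\E\int\Phi_{ij}(h)\,(\nu^1_{ij}-\nu^0_{ij})(dh).
\end{equation}

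From now on $G$ is the resolvent of $W^t$, and $G^h$ is the resolvent after the replacement, with $|h|\le q$. Let $\Pi$ have columns $e_i,e_j$ (one column if $i=j$). The replacement adds a matrix $\Pi\Delta\Pi^\dagger$ with $\|\Delta\|=|h-W^t_{ij}|\le2q$, and
\begin{equation}\label{wood}
G^h=G+G\Pi\Delta(I-\Pi^\dagger G\Pi\Delta)^{-1}\Pi^\dagger G .
\end{equation}
If the entries of $G$ are bounded by $L\ge1$, where $qL\to0$, it follows that
\begin{equation}\label{stab}
G^h\Pi=G\Pi\,\big(I+O(L\|\Delta\|)\big),\qquad \Pi^\dagger G^h=\big(I+O(L\|\Delta\|)\big)\,\Pi^\dagger G .
\end{equation}
We write $\partial^k$ for any derivative of order $k$ in the real coordinates of $h$. Then $\partial^kG^h$ is a sum of $k!$ products
\begin{equation}\label{der}
G^h\Pi E_1\Pi^\dagger G^h\cdots\Pi E_k\Pi^\dagger G^h,
\end{equation}
where the $E_l$ are constant matrices of norm one, with zero diagonal if $i\ne j$.

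\begin{lemma}\label{apriori}
Fix a non-real $\zeta$. At $z=z(\zeta)$, uniformly in $t$ and in deterministic unit vectors $u,v$,
\begin{equation}\label{ap}
|G_{uv}-m\,u^\dagger v|\prec N^{-\epsilon/4},\qquad \|Gv\|\prec N^{1/6}.
\end{equation}
\end{lemma}

\begin{proof}
We may take $\im\zeta>0$. Put $\delta=\epsilon/10$, $L=N^{2\delta}$ and $\theta=N^{-\epsilon/2}$. Let $z$ be as in (C), and suppose for the moment that
\begin{equation}\label{hyp}
|G_{uv}(z)|\prec N^\delta\quad\text{uniformly in }t,u,v .
\end{equation}
For a deterministic matrix $\mathcal A$ and vector $d$, each of norm at most one, set
$$D=\mathcal AGv-d,\qquad \Gamma=\max_i\|\mathcal AGe_i\|,\qquad \Phi=\|D\|^{2p},$$
where $p\ge2$ is an integer. We may work on the event that all of $|G_{kl}|$, $|G_{kv}|$, $|G_{vv}|$ are at most $L$. Indeed its complement has probability smaller than any power of $N$, and all our quantities are bounded by a power of $N$.

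Let $D^h=\mathcal AG^hv-d$. On this event (\ref{wood})--(\ref{der}) give
$$\|D^h-D\|\lesssim qL\Gamma\le\theta\Gamma,\qquad \|\partial^kD^h\|\lesssim\Gamma L^{k-1}(|G_{iv}|+|G_{jv}|).$$
Since $\Gamma\le\theta^{-1}(\|D\|+\theta\Gamma)$, the chain rule shows for $1\le k\le4$ and $|h|\le q$ that
$$|\partial^k\Phi_{ij}(h)|\lesssim\theta^{-4}L^3(|G_{iv}|+|G_{jv}|)\,(\|D\|+\theta\Gamma)^{2p}.$$
By the Ward identity, $N^{-1}\sum_i|G_{iv}|\le(L/N\eta)^{1/2}\lesssim L^{1/2}N^{-1/6}$. In (\ref{dt}) we expand $\Phi_{ij}$ about $h=0$, with remainder of order four if $i<j$ and of order two if $i=j$, and use (\ref{mom}), (\ref{momd}). As $N^{3\epsilon}\theta^{-4}L^{7/2}N^{-1/6}\le1$, we obtain
$$\Big|\frac d{dt}\E\|D\|^{2p}\Big|\lesssim\E\|D\|^{2p}+\theta^{2p}\,\E\Gamma^{2p}+N^{-2p}.$$
Writing $\|\cdot\|_{2p}$ for the $L^{2p}$ norm, Gronwall's inequality gives
\begin{equation}\label{gron}
\sup_t\|D\|_{2p}\lesssim\big\|D|_{t=0}\big\|_{2p}+\theta\sup_t\|\Gamma\|_{2p}+N^{-1}.
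\end{equation}

First take $\mathcal A=u^\dagger$ and $d=m\,u^\dagger v$. Then $\Gamma\prec N^\delta$, and (C) applies at $t=0$. As $p$ is arbitrary, the first bound in (\ref{ap}) holds at $z$. In particular $|G_{uv}(z)|\prec1$. Now $\eta|\im G_{vv}|$ increases with $\eta$. So at a height $\eta'<\eta$ the Ward identity gives $|dG_{uv}/d\eta'|\le\|Gu\|\,\|Gv\|\prec\eta/\eta'^2$. Integrating, (\ref{hyp}) holds at all heights between $N^{-\delta}\eta$ and $\eta$. It is trivial at height one, and so it is reached at $z(\zeta)$ in a bounded number of steps.

Next take $z=z(\zeta)$, $\mathcal A=I$, $d=0$, and let $M=\sup_{t,v}\|Gv\|_{2p}$, which is finite. We have $\|\Gamma\|_{2p}\le N^{1/(2p)}M$. For $p>1/\epsilon$ the middle term in (\ref{gron}) is therefore $o(M)$. So $M\le N^{1/6+o(1)}$ by (C), and the second bound follows.
\end{proof}

\subsection{General entries}

\begin{prop}\label{univ}
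Under (\ref{T}), the convergence in Proposition \ref{gauss} holds for $W$ and every sequence $U_N$.
\end{prop}

\begin{proof}
Fix a finite set $Z$ of non-real points, closed under conjugation. Let $X$ be the real vector formed from the values of $g_N$ and $\mathcal G_N$ on $Z$. Let $\Phi=F(X)$, with $F$ smooth and of compact support. We show that $\E\Phi$ changes by $o(1)$ in passing from $W^1$ to $W^0$, from $W^0$ to the Gaussian ensemble, and from $W^1$ to $W$.

\smallskip
{\it From $W^1$ to $W^0$.} By Lemma \ref{apriori} we may work on the event that the entries of $G$ are bounded by $2$ on $Z$. Define
$$y_i^2=N^{-2/3}+\sum_{\zeta\in Z}\big(\|U^\dagger Ge_i\|^2+N^{-1}\|Ge_i\|^2\big).$$
The lemma gives $y_i\prec\|U^\dagger e_i\|+N^{-\epsilon/4}$, and
\begin{equation}\label{y}
\sum_iy_i^2\prec N^{1/3},\qquad\text{hence}\qquad \sum_iy_i^4\prec N^{1/3-\epsilon/2}.
\end{equation}
For a given pair $(i,j)$ let $\hat y_i,\hat y_j$ be the values of $y_i,y_j$ at $h=0$, and put
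$$P=P_{ij}=N^{1/3}\hat y_i\hat y_j,\qquad Q=Q_{ij}=N^{1/3}(\hat y_i^2+\hat y_j^2).$$
Apply (\ref{stab}) starting from $h=0$. Together with (\ref{der}) it gives, for $|h|\le q$,
\begin{equation}\label{dX}
|\partial X|\lesssim P+|h|Q,\qquad |\partial^kX|\lesssim Q\quad(1\le k\le4).
\end{equation}
In particular
\begin{equation}\label{low}
|\partial^k\Phi_{ij}(0)|\lesssim Q+PQ+P^3\qquad(k=1,2,3).
\end{equation}

A single entry can change $X$ by much more than one, so for the remainder we must use the boundedness of $F$. Let $R_{ij}(h)$ be the difference between $\Phi_{ij}(h)$ and its Taylor polynomial of degree three at $0$. With $\varrho=P+Q^{1/2}+Q^{1/4}$, we claim that
\begin{equation}\label{rem}
|R_{ij}(h)|\lesssim\varrho^4|h|^4\qquad(|h|\le q).
\end{equation}
For $|h|\le1/\varrho$, (\ref{dX}) gives $|\partial^kX|\lesssim\varrho^k$ and so $|\partial^k\Phi_{ij}|\lesssim\varrho^k$ for $k\le4$. Then (\ref{rem}) is Taylor's theorem. For $|h|>1/\varrho$, the function $\Phi_{ij}$ and each term of the polynomial are separately $\lesssim(\varrho|h|)^4$.

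We now average these bounds. By (\ref{stab}), $Q\lesssim N^{1/3}(y_i^2+y_j^2)$. The event $|W^t_{ij}|\le2N^{-1/2}$ is independent of $P$, and for $i<j$ it has probability at least $1/2$. On it, $\hat y_i\lesssim y_i+N^{-1/2}y_j\prec y_i$, and similarly for $j$. Hence $\E P^k\le N^{o(1)}\E(N^{1/3}y_iy_j)^k$. Write $\langle\,\cdot\,\rangle=N^{-2}\sum_{i<j}\E$. Up to factors $N^{o(1)}$, (\ref{y}) gives
$$\langle Q\rangle\le N^{-1/3},\qquad\langle Q^2\rangle\le N^{-\epsilon/2},\qquad\langle P^2\rangle\le N^{-2/3},\qquad\langle P^4\rangle\le N^{-\epsilon}.$$
By the Cauchy--Schwarz inequality, $\langle PQ+P^3\rangle\le N^{-1/3+o(1)}$. In view of (\ref{mom}), (\ref{low}) and (\ref{rem}), the terms $i<j$ of (\ref{dt}) sum to at most a constant times
$$N^{3\epsilon}\langle Q+PQ+P^3\rangle+\log N\,\langle P^4+Q^2+Q\rangle=o(1).$$
By (\ref{momd}) and (\ref{dX}), the diagonal terms sum to at most a constant times $N^{-1}\sum_i\E(N^\epsilon Q_{ii}+Q_{ii}^2)$, which is $o(1)$ by (\ref{y}). All of this is uniform in $t$.

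\smallskip
{\it From $W^0$ to the Gaussian ensemble.} Keep $\nu^0_{ij}$, and let $\nu^1_{ij}$ now be the law of the Gaussian entry conditioned on $|h|\le q$. The conditioning changes probabilities and moments by less than any power of $N$. So the conclusion of (C), and with it (\ref{ap}), holds for every $W^t$. The estimates above apply to all terms except those of order three with $i<j$. For these the difference of moments is $O(N^{-3/2})$ and does not depend on $(i,j)$.

Since $|W^t_{ij}|\prec N^{-1/2}$ and $\varrho\prec N^{1/3}$, we may evaluate the third derivatives at $h=W^t_{ij}$ instead of $h=0$, at a total cost $N^{o(1)}\langle\varrho^4\rangle=o(1)$. It remains to show that
\begin{equation}\label{third}
N^{-3/2}\Big|\sum_{i<j}\partial^3\Phi_{ij}(W^t_{ij})\Big|\prec N^{-1/6}.
\end{equation}
By (C), $y_i\prec\alpha_i:=N^{-1/3}+\|U^\dagger e_i\|$, and
\begin{equation}\label{al}
\sum_i\alpha_i\lesssim N^{2/3},\qquad\sum_i\alpha_i^2\lesssim N^{1/3},\qquad\sum_i\alpha_i^3\lesssim1 .
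\end{equation}
The terms containing second or third derivatives of $F$ thus contribute
$$\prec N^{-3/2}\sum_{i,j}\big(N^{2/3}\alpha_i^3\alpha_j+N\alpha_i^3\alpha_j^3\big)\lesssim N^{-1/6}.$$
In the remaining terms the first derivative of $F$ does not depend on $(i,j)$. As the normalized trace is an average of diagonal entries, it suffices to prove that $|\sum_{i<j}\partial^3G_{uv}|\prec N$ uniformly in unit vectors $u,v$.

For this take $\alpha_i=N^{-1/3}+|u_i|+|v_i|$, which also satisfies (\ref{al}). In (\ref{der}) replace the two inner factors $\Pi^\dagger G\Pi$ by $mI$. The total error is $\prec N^{-1/3}\sum_{i,j}(\alpha_i+\alpha_j)^2\lesssim N$. Since $E_1E_2E_3$ has zero diagonal, what is left is a combination of $\sum_{i<j}G_{ui}G_{jv}$ and $\sum_{i>j}G_{ui}G_{jv}$. We treat the first sum, the second being alike, by absorbing an index into a vector (a known device; see e.g.\ \cite{EKS}). Put $f_j=\sum_{i<j}e_i$ and $f=\sum_j(f_j^\dagger u)e_j$, so that $\|f_j\|\le N^{1/2}$ and $\|f\|\le N$. Then
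$$\sum_{i<j}G_{ui}G_{jv}=m\,G_{fv}+\sum_j(G_{uf_j}-m\,u^\dagger f_j)G_{jv}.$$
By (C) this is $\prec N+N^{1/6}\sum_j\alpha_j\lesssim N$ in modulus, and (\ref{third}) follows.

\smallskip
{\it From $W^1$ to $W$.} Return to the original $W^1$, with resolvent $G$. Independently of $W^1$ and of each other, mark the pairs $i\le j$ with probabilities $\Pr(|W_{ij}|>q)$. Resampling the marked entries from the law conditioned on $|W_{ij}|>q$ produces $W$. Thus $W=W^1+\Pi\Delta\Pi^\dagger$, where $\Pi$ now has a column $e_i$ for each index $i$ in a marked pair.

A given index occurs with probability $\lesssim N^{-1+4\epsilon}$, and two given distinct indices both occur with probability $\lesssim N^{-2+8\epsilon}$. With probability $1-o(1)$ no index lies in two marked pairs. With probability $1-o(1)$ all entries of $W$ are at most $1/10$ in modulus; it is here that the limit in (\ref{T}) must be zero. On these events $\|\Delta\|\le1/5$.

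By (\ref{ap}) and independence, the off diagonal part of $\Pi^\dagger G\Pi$ has expected squared Hilbert--Schmidt norm at most $N^{-2+8\epsilon}N^{4/3+o(1)}=o(1)$. So $\|\Pi^\dagger G\Pi\|\le2$ with probability $1-o(1)$. On the intersection of all these events, formula (\ref{wood}) shows that $G_{uv}$ changes by at most $\|\Pi^\dagger G^\dagger u\|\,\|\Pi^\dagger Gv\|$. The expectation of this product is at most $N^{-1+4\epsilon}N^{1/3+o(1)}=o(N^{-1/3})$, uniformly in $u,v$. Hence the change in $X$ tends to zero in probability.
\end{proof}

\section{Soft edge scaling and the phase transition}
\subsection{Secular equation}
Let $\ind M$ be the number of negative eigenvalues of $M$. Take $r\times r$ matrices $J\ge0$, $A=A^\dagger$ and $S\ge0$ over $\F$. For real $x\notin\{a_j\}$ define
\begin{equation}\label{n}
M(x)=xJ-A-S\mathcal G(x)S,\qquad n(x)=\#\{j:a_j>x\}+\ind M(x).
\end{equation}
By (\ref{diff}), for $x<x'$ the matrix $M(x')-M(x)$ is non-negative apart from one term of rank at most one for each $a_j\in(x,x')$. So $n$ is non-increasing, and we can define
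$$\Lambda_k(J,A,S)=\sup\{x:n(x)\ge k\}\in(-\infty,\infty].$$
These points play the role of the roots of the secular equation $\det M(x)=0$. The definition by counting also covers roots which have merged with a pole or moved to infinity. We have $a_k\le\Lambda_k\le a_{k-r}$, where $a_j=\infty$ for $j\le0$.

\begin{prop}\label{main}
Fix $r$, $k$ and a continuous function $F$ on $[-\infty,\infty]^k$, and assume (\ref{T}).

{\rm(a)} For the bordered matrix (\ref{H}), put
$$J=I,\qquad A=N^{2/3}(C+B^\dagger B-2I),\qquad S=N^{1/6}(B^\dagger B)^{1/2}.$$
Then as $N\to\infty$, uniformly over all deterministic $C$ and $B$ with entries in $\F$,
\begin{equation}\label{conv}
\E F(\hat\lambda_1,\dots,\hat\lambda_k)-\E F(\Lambda_1,\dots,\Lambda_k)\to0 .
\end{equation}

{\rm(b)} For $W+U\Theta U^\dagger$, with $\Theta$ an invertible Hermitian $r\times r$ matrix over $\F$, put $J=0$, $A=N^{1/3}(I-\Theta^{-1})$ and $S=I$. Then (\ref{conv}) holds uniformly in $U$ and $\Theta$, with $\Lambda_j$ replaced by $\Lambda_{j+\ind\Theta}$.

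Conversely, suppose (\ref{T}) fails. Then for any borders, and for any $\Theta>0$, the sequence $\hat\lambda_1$ is not bounded above in probability, and both {\rm(a)} and {\rm(b)} are false.
\end{prop}

\begin{proof}
Define $n_N(x)$ by (\ref{n}) with $a_j^N$ and $\mathcal G_N$ in place of $a_j$ and $\mathcal G$. Let $z=z(x)$ be real and not an eigenvalue of $W$. In case (a) write $B=U(B^\dagger B)^{1/2}$ with $U^\dagger U=I$. Taking a Schur complement,
$$\ind(z-H)=\ind(z-W)+\ind\big(z-C-B^\dagger G(z)B\big)=n_N(x).$$
In case (b), the two Schur complements of $\begin{bmatrix}z-W&U\\U^\dagger&\Theta^{-1}\end{bmatrix}$ give
$$\ind(z-W-U\Theta U^\dagger)+\ind\Theta=\ind(z-W)+\ind\big(\Theta^{-1}-U^\dagger G(z)U\big)=n_N(x).$$
In both cases it remains to compare $\Lambda^N_j:=\sup\{x:n_N(x)\ge j\}$ with $\Lambda_j$.

It suffices to do this along a subsequence of an arbitrary sequence of perturbations. We use Proposition \ref{univ}, the tightness of $a_1^N$ given by (A), and the Skorokhod representation. They allow us to assume that, almost surely, $a_1^N$ is bounded and $(g_N,\mathcal G_N)\to(g,\mathcal G)$ at all non-real points with rational coordinates. Fix such a realization.

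The functions $-g_N$ and $-v^\dagger\mathcal G_Nv$, for unit $v$, map the upper half plane to itself. So the convergence is locally uniform there, and the measures $\sum_j\delta_{a_j^N}$ representing $g_N$ converge vaguely to $\sum_j\delta_{a_j}$. Let $x\notin\{a_j\}$ be real. For large $N$ it follows that $\#\{j:a^N_j>x\}=\#\{j:a_j>x\}$, and that no $a_j^N$ lies within some fixed distance $d$ of $x$. The spectral decomposition then gives
$$\|\mathcal G_N(x)-\mathcal G_N(x+iy)\|\le y\,(1+d^{-2})\,|\im\Tr\mathcal G_N(x+i)|\qquad(y>0),$$
and so $\mathcal G_N(x)\to\mathcal G(x)$.

Take $\varepsilon>0$ so small that $[x-\varepsilon,x+\varepsilon]$ contains no $a_j$. The $\gamma_j$ span $\F^r$, so (\ref{diff}) gives the strict inequalities $\mathcal G(x+\varepsilon)<\mathcal G(x)<\mathcal G(x-\varepsilon)$. For large $N$ they hold with $\mathcal G_N(x)$ in the middle. Therefore
\begin{equation}\label{sand}
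n(x+\varepsilon)\le n_N(x)\le n(x-\varepsilon)\qquad\text{for all }(J,A,S)\text{ simultaneously.}
\end{equation}
Thus $\Lambda_j>x+\varepsilon$ implies $\Lambda_j^N\ge x$, and $\Lambda_j<x-\varepsilon$ implies $\Lambda_j^N\le x$. Applying this on a long, fine, finite grid of points $x$, we find that $\arctan\Lambda^N_j-\arctan\Lambda_j\to0$ uniformly in $(J,A,S)$. Bounded convergence gives (\ref{conv}).

For the converse, both matrices have largest eigenvalue at least $\lambda_1(W)$, so the first assertion follows from (A). The choices $C=0$, $B=0$ and $\Theta=I/2$, for which $\Lambda_1\to a_1$, then contradict (a) and (b).
\end{proof}

We will need the continuity of $\Lambda_j$ in its parameters. If $J+S^2>0$, then $M(x)$ is strictly increasing between poles. So (\ref{sand}) also holds, for large $N$, when $n_N$ is the function (\ref{n}) for parameters tending to $(J,A,S)$. Hence $\Lambda_j$ is continuous at every such triple.

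\begin{cor}\label{bbp}
Let $\Theta={\rm diag}\,(\theta_1,\dots,\theta_r)$ with $N^{1/3}(1-\theta_l)\to w_l\in\mathbb R$, and let $U_N$ be arbitrary. The $\hat\lambda_j(W+U\Theta U^\dagger)$ converge jointly in law to the critical law of Bloemendal and Vir\'ag with parameters $w_1,\dots,w_r$ if and only if (\ref{T}) holds. This law is that of the points $\Lambda_j(0,-{\rm diag}\,(w_l),I)$.
\end{cor}

\begin{proof}
The critical law is that of minus the eigenvalues of the multivariate stochastic Airy operator with boundary parameters $w_l$. By \cite{BV2} it is the limit when $W$ is from the GOE or GUE, and its points are finite. Now apply Proposition \ref{main} to both $W$ and the Gaussian ensemble, and use continuity.
\end{proof}

When all the $w_l$ equal $w$, we denote the limit points by $\Lambda^{(w)}_j$.

\subsection{General $c$ and $\sigma^2$}
Consider the border (\ref{CB}), with $c\in\mathbb R$ and $\sigma>0$ depending arbitrarily on $N$. Let $\Xi$ be a Hermitian random matrix over $\F$ with any fixed law. Let the entries of $V$ be independent copies of a variable $v\in\F$ with $\E v=0$ and $\E|v|^2=1$. We take $W,V,\Xi$ independent, and recall $\tau_N,b_N$ from (\ref{tb}).

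\begin{prop}\label{phase}
Assume (\ref{T}) and
\begin{equation}\label{T3}
\lim_{s\to\infty}s^3\Pr(|v|>s)=0 .
\end{equation}
Then the $\hat\lambda_j(H)$ converge jointly in law to
\begin{itemize}
\item[(i)] $\Lambda_j^{(w)}$, if $\tau_N\to\infty$ and $-b_N/\tau_N\to w\in\mathbb R$;
\item[(ii)] $\Lambda_j(I,\,bI+\sqrt\tau\,\Xi,\,\sqrt\tau I)$, with $\Xi$ independent of $\mathcal G$, if $\tau_N\to\tau\in[0,\infty)$ and $b_N\to b\in\mathbb R$;
\item[(iii)] $a_j$, if $b_N/(1+\tau_N)\to-\infty$;
\item[(iv)] $a_{j-r}$, if $b_N/(1+\tau_N)\to+\infty$.
\end{itemize}
Every sequence $(c,\sigma)$ has a subsequence in one of these cases. For $r=1$ and $\sigma=1$, condition (\ref{T3}) is necessary for {\rm(i)} to hold for all $w$.
\end{prop}

\begin{proof}
Put $Z_N=N^{1/3}(N^{-1}V^\dagger V-I)$. Its off diagonal entries are centred with variance $N^{-1/3}$. For independent copies $Y_j$ of a centred variable $Y$, we have $N^{-2/3}\sum_{j\le N}Y_j\to0$ in probability if and only if $s^{3/2}\Pr(|Y|>s)\to0$ \cite[Theorem 5.16]{Ka}. So $Z_N\to0$ in probability if and only if (\ref{T3}) holds.

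Apply Proposition \ref{main}(a) conditionally on the border. We have
$$A=b_NI+\sqrt{\tau_N}\,\Xi+\tau_NZ_N,\qquad S=\sqrt{\tau_N}\,(I+o(1)).$$
Dividing $M(x)$ by a positive number does not change the $\Lambda_j$. In case (i), $M(x)/\tau_N\to wI-\mathcal G(x)$. In case (ii), $M(x)\to(x-b)I-\sqrt\tau\,\Xi-\tau\mathcal G(x)$. These cases follow by continuity. In cases (iii) and (iv), for each fixed $x$, the matrix $M(x)$ is respectively positive and negative definite with probability tending to one. The cases are exhaustive up to subsequences, as one sees by taking limits of $\tau_N$ and $b_N/(1+\tau_N)$ in the extended line.

For the last assertion, let $Z_N\to Z\in[-\infty,\infty]$ in law along a subsequence. The same argument shows that $\hat\lambda_1\to\Lambda_1^{(w-Z)}$, with $Z$ independent of $\mathcal G$, where $\Lambda_1^{(\infty)}=a_1$ and $\Lambda_1^{(-\infty)}=\infty$. Almost surely, $\Lambda_1^{(w)}\le0$ if and only if $a_1<0$ and $\mathcal G(0)\le w$. So if (i) holds for all $w$, then $\mathcal G(0)+Z$ and $\mathcal G(0)$ have the same law given $a_1<0$. Thus $Z$ is finite and its characteristic function equals one near the origin. This forces $Z=0$, and (\ref{T3}) follows.
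\end{proof}

In the notation of \cite{BFF}, $c=\hat c+s_1N^{-1/3}$ and $\sigma^2=\hat\sigma^2-s_2N^{-1/3}$, with $\hat c+\hat\sigma^2=2$. For every $\hat c<2$ this is case (i), with
$$w=\frac{s_2-s_1}{2-\hat c}.$$
This agrees with the parameter stated there when $s_1=0$ or $\hat c=1$, and corrects the coefficient of $s_1$ otherwise.

\subsection{Correlations of the bordered GUE}
For the bordered GUE, convergence in law can be strengthened to convergence of the correlation functions. Put $h=N^{-1/3}$, $x=2\sqrt N+N^{-1/6}X$ and $y=2\sqrt N+N^{-1/6}Y$. In the notation of Section 2 define
$$\hat K(X,Y)=N^{-1/6}\Big(\frac{\varphi(x)}{\varphi(y)}\Big)^{1/2}K(x,y),\qquad \psi_n(X)=N^{1/12}\varphi(x)^{1/2}p_n(x),$$
and scale $K^{\rm GUE}_M$ in the same way. The correlation functions of the $\hat\lambda_j$ are $\rho_{(k)}=\det[\hat K(X_j,X_l)]_{j,l=1}^k$.

We recall the Plancherel--Rotach asymptotics \cite[Section 3.7]{AGZ}. If $(n-N)h\to t$, then $\psi_n(X)\to\Ai(X-t)$ locally uniformly in $\mathbb C$. If $M-N$ is fixed, then locally uniformly in $\mathbb C^2$
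$$\hat K^{\rm GUE}_M(X,Y)\to K^{\rm soft}(X,Y)=\int_0^\infty\Ai(X+t)\Ai(Y+t)\,dt.$$
Also $|\psi_n(X)|\lesssim1$ for all $n\ge N$ and real $X$ \cite[Section 8.91]{Sz}.

For $\sigma^2>2$ the Hermite expansion of the kernel leads to the divergent sum met in \cite{BFF}. The following compactness argument makes no use of that expansion.

\begin{lemma}\label{compact}
In case {\rm(i)} of Proposition \ref{phase}, and in case {\rm(ii)} with $\tau>0$, the kernels $\hat K$ are bounded on compact subsets of $\mathbb C^2$. The $\rho_{(k)}$ converge locally uniformly to the correlation functions of the limiting point process.
\end{lemma}

\begin{proof}
By interlacing, an interval contains at most $r$ more eigenvalues of $H$ than of $W$. For the GUE, the number of scaled eigenvalues in a bounded interval has bounded moments, since the kernel is locally bounded. So the $\rho_{(k)}$ are locally bounded in $L^1$. By Proposition \ref{phase} and uniform integrability, they converge vaguely to the correlation measures of the limit. By Montel's theorem it remains only to prove that $\hat K$ is locally bounded.

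We have $(\partial_X+hX/2)\psi_n=h^{-1}(\sqrt{n/N}\,\psi_{n-1}-\psi_n)$. Therefore the functions
$$\chi_j=(\partial_X+hX/2)^j\psi_{N+r-1}\qquad(0\le j<2r)$$
span the same space as $\psi_{N-r},\dots,\psi_{N+r-1}$, and $\chi_j\to\Ai^{(j)}$. Equations (\ref{Ka}) and (\ref{Kb}) become
\begin{gather}
\hat K(X,Y)=\hat K^{\rm GUE}_{N-r}(X,Y)+\sum_{j<2r}\chi_j(X)R_j(Y),\label{Kd}\\
(\partial_Y+w_N+\kappa_NY)^r\hat K=(-\partial_X+w_N+\kappa_NX)^r\hat K^{\rm GUE}_N.\label{Ke}
\end{gather}
Here the $R_j$ are entire, and $w_N=-b_N/\tau_N$ and $\kappa_N=1/\tau_N-h/2$ are bounded.

The functions $\Ai^{(j)}$ are linearly independent, since $\Ai$ is not an exponential polynomial. Choose $2r$ points $X_l$ with $\det[\Ai^{(j)}(X_l)]\ne0$. Evaluating (\ref{Kd}) and (\ref{Ke}) at these points shows that each $(\partial_Y+w_N+\kappa_NY)^rR_j$ is locally bounded in $\mathbb C$. Put $m_N=1+\max_{j<2r,\,s<r}|R_j^{(s)}(0)|$. Solving the differential equation from $Y=0$, we see that $R_j/m_N$ is locally bounded.

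Suppose $m_N\to\infty$ along a subsequence. Along a further subsequence $\hat K/m_N$ tends to an entire function $K_\infty=\sum_j\Ai^{(j)}(X)R_j^\infty(Y)$. By the choice of $m_N$, this is not identically zero. But $\rho_{(1)}/m_N$ and $\rho_{(2)}/m_N^2$ tend to zero locally in $L^1$. So $K_\infty(X,X)=0$, and then $K_\infty(X,Y)K_\infty(Y,X)=0$, for all real $X,Y$. For an entire function this implies $K_\infty\equiv0$, a contradiction. Hence $m_N$ is bounded.
\end{proof}

\begin{prop}\label{crit}
For the bordered GUE in case {\rm(i)}, and every $r$, the $\rho_{(k)}$ converge locally uniformly to the determinants formed from
\begin{equation}\label{Kw}
K^{\rm soft}(X,Y)+\sum_{j=0}^{r-1}\Big((w-\partial_X)^j\Ai(X)\Big)\int_0^\infty\frac{t^j}{j!}\,e^{-wt}\Ai(Y-t)\,dt .
\end{equation}
For $w\le0$ the integrals are defined by analytic continuation in $w$.
\end{prop}

\begin{proof}
By Lemma \ref{compact} the limit exists and depends only on $r$ and $w$. So it can be evaluated at $\sigma=1$, $c=1-wN^{-1/3}$. The matrix is then a GUE matrix with a critical additive perturbation of rank $r$, for which the limiting kernel is known to be (\ref{Kw}) \cite{Pe,DF}.
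\end{proof}

\subsection{The case $\sigma^2\sim\tau N^{-1/3}$}
Near the end point of the separation line, the recurrence (\ref{Kc}) becomes a differential equation of order $2r$.

\begin{prop}\label{weak}
For $\tau>0$ and $b\in\mathbb R$ let
$$\mathcal L=\frac{d^2}{dt^2}+\tau\frac d{dt}+t-b .$$
Let $\phi_X(t)$ be the solution of $\mathcal L^r\phi_X=0$ whose derivatives of order $0,\dots,2r-1$ at $t=0$ agree with those of $\Ai(X-t)$. For the bordered GUE in case {\rm(ii)}, the $\rho_{(k)}$ converge locally uniformly to the determinants formed from
\begin{equation}\label{Knew}
K_{\tau,b}(X,Y)=K^{\rm soft}(X,Y)+\int_0^\infty\phi_X(t)\Ai(Y-t)\,dt .
\end{equation}
The integral converges absolutely.
\end{prop}

\begin{proof}
By Lemma \ref{compact} we may take $\sigma^2=\tau h$ and $c=2-\tau h+bh^2$ exactly, and prove convergence of $\hat K$ for fixed real $X,Y$. Put $t_n=(n-N)h$ and $\nabla f_n=(f_n-f_{n-1})/h$. Define
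$$\hat{\mathcal J}=N^{1/6}\mathcal J,\qquad k^{(0)}_n=N^{1/12}\varphi(x)^{1/2}k_n,\qquad k^{(s)}=\hat{\mathcal J}^sk^{(0)} .$$
By Proposition \ref{finite}, $k^{(r)}_n=0$ for $n\ge N$, and
\begin{equation}\label{sum}
\hat K(X,Y)=\hat K^{\rm GUE}_N(X,Y)+h\sum_{n\ge N}k^{(0)}_n\psi_n(Y).
\end{equation}
We will show that $k_n^{(0)}\to\phi_X(t)$ as $t_n\to t$, and that
\begin{equation}\label{decay}
|k^{(s)}_n|\lesssim e^{-\tau t_n/8}\qquad(n\ge N,\ 0\le s\le r).
\end{equation}
Then (\ref{sum}) holds pointwise, and (\ref{Knew}) follows by dominated convergence.

We begin with the initial values. For $n\le N$ and $s<r$, the quantity $k^{(s)}_n$ involves only $k_l=p_l(x)$ with $l<N+r$. Since $\mathcal Jp=\tilde{\mathcal D}p$,
$$k_n^{(s)}=\big((1-\tau h/2)X-b-\tau\partial_X\big)^s\psi_n(X).$$
Also $\nabla\psi_N=-(\partial_X+hX/2)\psi_N\to-\Ai'$, while the Airy equation gives
$$(X-b-\tau\partial_X)^s\Ai(X-t)=\mathcal L^s\Ai(X-t).$$
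Hence $k_N^{(s)}\to\mathcal L^s\phi_X(0)$ and $\nabla k_N^{(s)}\to(\mathcal L^s\phi_X)'(0)$ for $s<r$.

For bounded $t_n$, expanding the square roots in (\ref{J}) gives
$$(\hat{\mathcal J}f)_n=\frac{\nabla f_{n+1}-\nabla f_n}h+\tau\nabla f_n+\Big(\frac{t_n}2+O(h)\Big)f_{n+1}+\Big(\frac{t_n}2+O(h)\Big)f_{n-1}-bf_n .$$
Write $\mathcal L^r\phi=0$ as a first order system $\vec u\,'=\mathsf M(t)\vec u$ for $\vec u=(\mathcal L^s\phi,(\mathcal L^s\phi)')_{s<r}$. Then the vector $\vec u_n=(k_n^{(s)},\nabla k_n^{(s)})_{s<r}$ satisfies
$$\vec u_{n+1}=\big(I+h\mathsf M(t_n)+O(h^2)\big)\vec u_n\qquad(n\ge N).$$
This is Euler's scheme, so $\vec u_n$ converges to the solution belonging to $\phi_X$, uniformly for bounded $t_n$. In particular (\ref{decay}) holds for bounded $t_n$.

For large $t_n$ we use a quadratic form of Tur\'an type. With $\ell^2=1-\tau h$, put
\begin{align*}
T_n(f)&=h\big(nf_n^2-\mu\sqrt n\,f_nf_{n-1}+n\ell^2f_{n-1}^2\big)\\
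&=h\Big(\ell\sqrt n\,f_{n-1}-\frac\mu{2\ell}f_n\Big)^2+(t_n-t_*)f_n^2,
\end{align*}
where $t_*=h(\mu^2/(4\ell^2)-N)=b+\tau^2/4+O(h)$. Fix $\bar t>0$ such that $\bar t-t_*\ge2/\tau$ for large $N$. For $t_n\ge\bar t$, the quantity $T_n^{1/2}$ is a norm on the pair $(f_{n-1},f_n)$, and $f_n^2\le\tau T_n/2$.

If $(\mathcal Jf)_n=0$, substituting for $f_{n+1}$ gives
$$T_{n+1}=\ell^2(T_n+hf_n^2)\le(1-\tau h/2)\,T_n .$$
In general $\sqrt{n+1}\,f_{n+1}$ contains the extra term $h^{1/2}(\hat{\mathcal J}f)_n$, and the triangle inequality gives
$$T_{n+1}^{1/2}\le(1-\tau h/4)\,T_n^{1/2}+h\,|(\hat{\mathcal J}f)_n| .$$
Take $f=k^{(s)}$, so that $\hat{\mathcal J}f=k^{(s+1)}$. At the first $n$ with $t_n\ge\bar t$ we have $T_n\lesssim(\nabla f_n)^2+f_n^2\lesssim1$. Iterating the last inequality shows that (\ref{decay}) for $s+1$ implies (\ref{decay}) for $s$. It is trivial for $s=r$, and so it holds for all $s$.
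\end{proof}

For $r=1$, the function $\phi_X$ is $e^{-\tau t/2}$ times a combination of $\Ai$ and ${\rm Bi}$ at the argument $b+\tau^2/4-t$. Note that (\ref{Kw}) also has the form (\ref{Knew}), with $d/dt+w$ in place of $\mathcal L$ and with $r$ initial conditions.

The two families are distinct, as their right tails show. The limit of (\ref{Ke}) is
$$(\tau\partial_Y+Y-b)^rK_{\tau,b}=(X-b-\tau\partial_X)^rK^{\rm soft}.$$
Write $K_{\tau,b}-K^{\rm soft}=\sum_{j<2r}\Ai^{(j)}(X)R_j(Y)$. Evaluating at the points $X_l$ used above, $(\tau\partial_Y+Y-b)^rR_j$ is at most $e^{-(2/3-o(1))Y^{3/2}}$ in modulus as $Y\to\infty$. The homogeneous solutions have Gaussian decay, so variation of constants gives the same bound for $R_j$. The expected number of points beyond $X$ is thus at most $e^{-(4/3-o(1))X^{3/2}}$. For (\ref{Kw}) with $r=1$, the density is asymptotic to $\Ai(X)e^{-wX+w^3/3}$, and the corresponding number is $e^{-(2/3+o(1))X^{3/2}}$. By (\ref{n}) it can only increase with $r$.

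Throughout, the rank $r$ has been fixed, and eigenvalues which leave the soft edge scale have been recorded only as $+\infty$. Our results say nothing about their fluctuations, or about borders whose width grows with $N$.

\begin{thebibliography}{99}
\bibitem{AGZ} G.W. Anderson, A. Guionnet and O. Zeitouni, \emph{An introduction to random matrices}, Cambridge University Press, 2010.
\bibitem{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e, \emph{Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices}, Ann. Probab. \textbf{33} (2005).
\bibitem{BWZ} Z. Bao, D. Wang and Y. Zhu, \emph{Eigenvector distribution of random matrices under critical finite-rank deformations}, arXiv:2605.30779.
\bibitem{BFF} K.E. Bassler, P.J. Forrester and N.E. Frankel, \emph{Edge effects in some perturbations of the GUE}, arXiv:1005.3096.
\bibitem{BEKYY} A. Bloemendal, L. Erd\H{o}s, A. Knowles, H.-T. Yau and J. Yin, \emph{Isotropic local laws for sample covariance and generalized Wigner matrices}, Electron. J. Probab. \textbf{19} (2014).
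\bibitem{BV1} A. Bloemendal and B. Vir\'ag, \emph{Limits of spiked random matrices I}, Probab. Theory Related Fields \textbf{156} (2013).
\bibitem{BV2} A. Bloemendal and B. Vir\'ag, \emph{Limits of spiked random matrices II}, Ann. Probab. \textbf{44} (2016).
\bibitem{Bo} A. Borodin, \emph{Biorthogonal ensembles}, Nuclear Phys. B \textbf{536} (1999).
\bibitem{BMP} P. Bourgade, K. Mody and M. Pain, \emph{Optimal local law and central limit theorem for $\beta$-ensembles}, Comm. Math. Phys. \textbf{390} (2022).
\bibitem{BGS} A. Bykhovskaya, V. Gorin and S. Sodin, \emph{How weak are weak factors? Uniform inference for signal strength in signal plus noise models}, arXiv:2507.18554.
\bibitem{DF} P. Desrosiers and P.J. Forrester, \emph{Asymptotic correlations for Gaussian and Wishart matrices with external source}, Int. Math. Res. Not. (2006), Art. ID 27395.
\bibitem{EKS} L. Erd\H{o}s, T. Kr\"uger and D. Schr\"oder, \emph{Random matrices with slow correlation decay}, Forum Math. Sigma \textbf{7} (2019).
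\bibitem{EYY} L. Erd\H{o}s, H.-T. Yau and J. Yin, \emph{Rigidity of eigenvalues of generalized Wigner matrices}, Adv. Math. \textbf{229} (2012).
\bibitem{FP} D. F\'eral and S. P\'ech\'e, \emph{The largest eigenvalue of rank one deformation of large Wigner matrices}, Comm. Math. Phys. \textbf{272} (2007).
\bibitem{FR} P.J. Forrester and E.M. Rains, \emph{Interpretations of some parameter dependent generalizations of classical matrix ensembles}, Probab. Theory Related Fields \textbf{131} (2005).
\bibitem{Ka} O. Kallenberg, \emph{Foundations of modern probability}, 2nd ed., Springer, 2002.
\bibitem{KY13} A. Knowles and J. Yin, \emph{The isotropic semicircle law and deformation of Wigner matrices}, Comm. Pure Appl. Math. \textbf{66} (2013).
\bibitem{KY17} A. Knowles and J. Yin, \emph{Anisotropic local laws for random matrices}, Probab. Theory Related Fields \textbf{169} (2017).
\bibitem{KTJ} J.M. Kosterlitz, D.J. Thouless and R.C. Jones, \emph{Spherical model of a spin-glass}, Phys. Rev. Lett. \textbf{36} (1976).
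\bibitem{Ku} A.B.J. Kuijlaars, \emph{Transformations of polynomial ensembles}, arXiv:1501.05506.
\bibitem{Kw} H.-G. Kwak, \emph{Operator limits of random matrices: edge universality and sharp approximations}, arXiv:2610.35808.
\bibitem{LS} B. Landon and T. Stojimirovic, \emph{Multilevel limits of spiked random matrix corners processes}, arXiv:2608.01531.
\bibitem{LY} J.O. Lee and J. Yin, \emph{A necessary and sufficient condition for edge universality of Wigner matrices}, Duke Math. J. \textbf{163} (2014).
\bibitem{LZ} D.-Z. Liu and G. Zou, \emph{Edge universality for inhomogeneous random matrices}, arXiv:2508.17838.
\bibitem{Pe} S. P\'ech\'e, \emph{The largest eigenvalue of small rank perturbations of Hermitian random matrices}, Probab. Theory Related Fields \textbf{134} (2006).
\bibitem{RRV} J.A. Ram\'{\i}rez, B. Rider and B. Vir\'ag, \emph{Beta ensembles, stochastic Airy spectrum, and a diffusion}, J. Amer. Math. Soc. \textbf{24} (2011).
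\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, 1975.
\end{thebibliography}

\end{document}
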